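\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title[Anisotropic problems in half-spaces]{Failure of the half-space Liouville theorem for anisotropic Lane--Emden equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of $-\Delta_H u=u^q$ in $\R^N_+$ that vanish on the boundary, where $\Delta_H$ is the Finsler Laplacian of a smooth, strongly convex, not necessarily even norm. We prove that the Liouville theorem for bounded solutions holds for all such norms and all $q>1$ if and only if $N\le3$. For $N\ge4$, some norm admits a solution with the scale-invariant decay $u=O(|x|^{-2/(q-1)})$ if and only if $q>\frac{N+1}{N-3}$. The construction also gives bounded solutions that are neither monotone nor one-dimensional for a nonnegative nonlinearity with a singularity $u^{-\gamma}$ at zero.
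\end{abstract}

\maketitle

\section{Introduction}

Our subject is the quasilinear Dirichlet problem
\begin{equation}\label{main}
\begin{cases}
-\Delta_H u=f(u)&\text{in }\R^N_+,\\
u>0&\text{in }\R^N_+,\\
u=0&\text{on }\partial\R^N_+,
\end{cases}
\end{equation}
where $N\ge2$, $\R^N_+=\{(x',x_N)\in\R^N\mid x_N>0\}$ and
\[
\Delta_Hu:=\dv\big(\nabla\HH(\nabla u)\big),\qquad \HH:=\tfrac12H^2 .
\]
Here $H$ is a \emph{Minkowski norm} in the sense of Finsler geometry \cite{BCS}. That is, $H$ is positively $1$-homogeneous, it is positive and $C^\infty$ in $\R^N\setminus\{0\}$, and $D^2\HH$ is positive definite there. One does not require $H(-\xi)=H(\xi)$. The operator $\Delta_H$ is uniformly elliptic and variational, it commutes with translations, and it scales like the Laplacian. By a solution we mean a weak solution in $C^1(\R^N_+)\cap C(\overline{\R^N_+})$. The model case is the Lane--Emden problem
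\begin{equation}\label{LE}
-\Delta_Hu=u^q,\quad u>0\quad\text{in }\R^N_+,\qquad u=0\quad\text{on }\partial\R^N_+,
\end{equation}
with $q>1$. It arises when one proves a priori bounds by blowing up at a boundary point.

For the Laplacian, bounded solutions are now fully understood. Gidas and Spruck \cite{GS} showed that \eqref{LE} has no solution if $q\le\frac{N+2}{N-2}$. Dancer \cite{Da} and Berestycki, Caffarelli and Nirenberg \cite{BCN} proved monotonicity in $x_N$ for large classes of nonlinearities. Dancer used it to exclude bounded solutions of \eqref{LE} for $q<\frac{N+1}{N-3}$. Farina \cite{Fa} enlarged this range, and Chen, Lin and Zou \cite{CLZ} reached every $q>1$; see \cite{DSS} for unbounded monotone solutions. It was conjectured in \cite{BCN} that, for Lipschitz $f$, every bounded solution of \eqref{main} is one-dimensional and satisfies $f(\sup u)=0$. Proofs in all dimensions have just been given by Qian, Wang and Wei \cite{QWW} and by Huang, Zhou and Zou \cite{HZZ}.

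Monotonicity has been extended to the $p$-Laplacian by Farina, Montoro, Sciunzi and their collaborators; see for instance \cite{FMS,EFMS}. Nonlinearities that blow up at zero were treated by Le \cite{Le} and by Montoro, Muglia and Sciunzi \cite{MMS1,MMS2}. The paper \cite{Le} was our starting point. The general monotonicity theorems in these works use the reflections $x_N\mapsto2\lambda-x_N$. We ask whether the rigidity of the half-space problem depends on this symmetry, or whether only the proofs do.

Finsler Laplacians are the natural test case, since in general they have no reflection symmetry. Several classical rigidity theorems are known to survive for them. Ciraolo, Figalli and Roncoroni \cite{CFR} classified the finite energy solutions of the critical equation in $\R^N$, and in convex cones with the Neumann condition, without assuming that $H$ is even. Further Liouville theorems are in \cite{CDGL,FSV,LWY}. Our main result is that the Dirichlet problem in a half-space behaves differently. Throughout the paper,
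\[
\alpha:=\frac2{q-1},\qquad \jb{x}:=\sqrt{1+|x|^2}.
\]

\begin{theorem}\label{th:exist}
Let $N\ge4$ and $q>\frac{N+1}{N-3}$. There is a Minkowski norm $H$, depending only on $|\xi'|$ and $\xi_N$, for which \eqref{LE} has a solution $u$ with
\begin{equation}\label{decay}
u(x)\le C\jb{x}^{-\alpha}\quad\text{in }\R^N_+ .
\end{equation}
Moreover, $u(x)\ge c\jb{x}^{-\alpha}$ for $x_N\ge\jb{x'}$, with $c>0$.
\end{theorem}

This solution vanishes on the boundary and at infinity. So it is not monotone in any direction, it is not one-dimensional, and $f(\sup u)>0$. Hence the Liouville theorem, the monotonicity theorem and the Berestycki--Caffarelli--Nirenberg conjecture all fail for Finsler Laplacians, already for a pure power. Both restrictions in Theorem \ref{th:exist} are optimal.

\begin{theorem}\label{th:non}
Let $H$ be any Minkowski norm and let $q>1$.
\begin{itemize}
\item[(i)] If $N\le3$, then \eqref{LE} has no bounded solution.
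\item[(ii)] If $N\ge4$ and $q\le\frac{N+1}{N-3}$, then \eqref{LE} has no solution satisfying \eqref{decay}.
\end{itemize}
\end{theorem}

We next turn to singular problems. For $\gamma>0$ let
\begin{equation}\label{fsing}
f(t):=(t^{-\gamma}-1)_++(t-1)_+^q .
\end{equation}
Then $f(t)-t^{-\gamma}$ is locally Lipschitz on $[0,\infty)$. Also $f$ is nonnegative, is strictly decreasing near $0$, and has exactly one zero. These are structural conditions of the kind used in \cite{Le} to prove monotonicity for the $p$-Laplacian.

\begin{theorem}\label{th:sing}
Let $N\ge4$, $q>\frac{N+1}{N-3}$, $\gamma>0$, and let $f$ be given by \eqref{fsing}. There is a Minkowski norm for which \eqref{main} has a bounded solution $u$ such that
\[
\lim_{x_N\to0^+}u=0\quad\text{and}\quad\lim_{x_N\to+\infty}u=1\quad\text{uniformly in }x',
\]
but $u$ is neither monotone in $x_N$ nor independent of $x'$.
\end{theorem}

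\begin{remark}
Our norms depend on the parameters and are far from even: $H(e_N)$ is small, while $H(-e_N)=1$. The construction needs this asymmetry. We do not decide whether \eqref{LE} can have a bounded solution for an even norm, and we do not treat Finsler $p$-Laplacians with $p\ne2$.
\end{remark}

The idea is to make the Dirichlet condition act as a Neumann condition. Let $V$ be the radial entire solution of $-\Delta V=V^q$. In $\R^N_+$ its gradient points downwards, and we take $H$ Euclidean on almost all such vectors. Making $H(e_N)$ small allows a thin boundary layer in which $u$ rises from $0$ to $V$. A Dirichlet solution always presses on the boundary, so such a layer can stay attached only if $V$ presses on it. The pressure exerted by $V$ is $\frac1{q+1}V^{q+1}-\frac12|\nabla V|^2$, and its leading term at infinity is a positive multiple of $(N-3-2\alpha)|x'|^{-2\alpha-2}$. This is positive exactly when $q>\frac{N+1}{N-3}$.

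In the proof, this inequality produces a strict subsolution in the layer. Away from the layer $V$ may be unstable, and there we invert the linearized operator. A single fixed point argument combines the two.

Three ingredients come from earlier work. Degenerate norms were used to represent convex cones with a free boundary by Cabr\'e, Ros-Oton and Serra \cite{CRS}. The linear theory at $V$ in scale-invariant norms is due to D\'avila, del Pino and Musso \cite{DPM}, who studied exterior domains and met the same exponent. We include a short proof of the case we need. Theorem \ref{th:non} starts from the identity of Esteban and Lions \cite{EL}.

The paper is arranged as follows. Section \ref{s2} collects facts about $\Delta_H$ and $V$. The boundary layer and the norm are built in Section \ref{s3}. Theorems \ref{th:exist} and \ref{th:sing} are proved in Section \ref{s4}, and Theorem \ref{th:non} in Section \ref{s5}.

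\section{Preliminaries}\label{s2}

We write $t_\pm=\max\{\pm t,0\}$. The operators $\nabla'$, $D'^2$ and $\Delta'$ act on $x'$. A function is \emph{axial} if it depends only on $|x'|$ and $x_N$. The positive constants $c,C$ may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

\subsection{The Finsler Laplacian}\label{s21}
The map $\nabla\HH$ is Lipschitz and strongly monotone. We use the following standard consequences.

If $w\in W^{2,2}_{\rm loc}$, then $\Delta_Hw=\tr(D^2\HH(\nabla w)D^2w)$ a.e.\ in $\{\nabla w\ne0\}$, and $\Delta_Hw=0$ a.e.\ in $\{\nabla w=0\}$.

Let $\Omega$ be a bounded domain, let $\beta$ be Lipschitz and nondecreasing, and let $g\in L^2(\Omega)$ and $w_0\in H^1(\Omega)$. Then the problem
\[
-\Delta_Hw+\beta(w)=g,\qquad w-w_0\in H^1_0(\Omega),
\]
has a unique solution, which depends continuously in $H^1$ on $(g,w_0)$. The weak comparison principle holds for this equation, and the maximum of two subsolutions is a subsolution.

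Bounded solutions of $-\Delta_Hw=g\in L^\infty$ belong to $W^{2,2}_{\rm loc}$. They satisfy local H\"older estimates for the gradient, also up to a flat boundary on which they vanish \cite{Li,To2}. Nonnegative supersolutions of $\Delta_Hw=0$ obey the strong maximum principle and Hopf's lemma \cite{To1}.

\subsection{The radial solution}
From here to the end of Section \ref{s4} we assume $N\ge4$ and $q>\frac{N+1}{N-3}$. Equivalently,
\begin{equation}\label{key}
N-3-2\alpha>0 .
\end{equation}
In particular $q>\frac{N+2}{N-2}$. It is classical (see \cite{JL}) that the radial solution $V$ of $-\Delta V=V^q$ with $V(0)=1$ is then positive in $\R^N$, and that
\[
r^\alpha V(r)\to A\quad\text{as }r=|x|\to\infty,\qquad A^{q-1}=\alpha(N-2-\alpha).
\]
We have
\[
\zeta(r):=-V'(r)=r^{1-N}\int_0^rt^{N-1}V^q\,dt\ge\frac rNV(r)^q .
\]
By this formula and the equation, the asymptotics of $V$ can be differentiated any number of times. Also $V$ is a smooth function of $r^2$. With $\omega:=\jb{x}^{-\alpha-2}$ we get
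\begin{equation}\label{V1}
V\asymp\jb{x}^{-\alpha},\qquad V^q\asymp\zeta/r\asymp\omega,\qquad |D^jV|\le C_j\jb{x}^{-\alpha-j}.
\end{equation}
Moreover, $\nabla V=-(\zeta/r)x$ and $D^2V=-(\zeta/r)I+O(\jb{x}^{-\alpha-4})\,x\otimes x$. Hence there are $\lambda_0,s_0\in(0,\frac12)$ such that, for $|x_N|\le\lambda_0\jb{x'}$,
\begin{equation}\label{V2}
\partial_N^2V\le-c\,\omega,\qquad
\begin{cases}
D'^2V\le-c\,\omega I&\text{if }|x'|\le s_0,\\
|\nabla'V|\ge c\jb{x}^{-\alpha-1}&\text{if }|x'|\ge s_0.
\end{cases}
\end{equation}

\subsection{The linearized operator}
Let $L:=-\Delta-qV^{q-1}$.

\begin{lemma}\label{lem:lin}
Let $h$ be measurable in $\R^N$, with $h(-x)=h(x)$ and $|h|\le\omega$. There is a unique even $\psi\in C^1(\R^N)$ such that $L\psi=h$, $\psi(0)=0$ and $\psi/V$ is bounded. It satisfies $|\psi|\le CV$ with $C=C(N,q)$.
\end{lemma}

\begin{proof}
We may treat the radial part and the part with zero spherical means separately.

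The radial part solves an initial value problem with zero data at $r=0$, so it is uniquely determined. In the variable $\log r$, the function $y=r^\alpha\psi$ satisfies
\[
y''+(N-2-2\alpha)y'+\big(qr^2V^{q-1}-A^{q-1}\big)y=-r^{\alpha+2}h .
\]
The right-hand side is bounded. The coefficient of $y'$ is positive, and that of $y$ tends to $(q-1)A^{q-1}>0$. The limiting equation is therefore exponentially stable, and $|y|\le C$.

Now let $\psi$ be an even solution with zero spherical means, and put $m(r)=\|\psi(r\,\cdot)\|_{L^2(\mathbb S^{N-1})}$. Then $m(r)=o(r)$ as $r\to0$. Only spherical harmonics of degree at least two occur in $\psi$. Hence, where $m>0$,
\[
L_2m:=-m''-\frac{N-1}rm'+\frac{2N}{r^2}m-qV^{q-1}m\le\|h(r\,\cdot)\|_{L^2(\mathbb S^{N-1})}.
\]
The equation for $V$ and its derivative give
\[
L_2\zeta=(N+1)\frac\zeta{r^2},\qquad L_2(r\zeta)=2\Big(\frac{N\zeta}r-V^q\Big)\ge0 .
\]
The last expression is asymptotic to $2A\alpha(\alpha+2)r^{-\alpha-2}$. So the function $\Psi_\nu:=\jb{r}^\nu(1+r)\zeta$ satisfies $L_2\Psi_\nu\ge c\,\omega$ for $\nu=0$, and then also for small $\nu>0$.

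Suppose that $\psi$ is a solution in a ball $B_n$ and vanishes on $\partial B_n$. The quotient $m/\Psi_0$ tends to zero at both ends of $(0,n)$, and the maximum principle for this quotient gives $m\le C\Psi_0$. By the Fredholm alternative, the Dirichlet problem in $B_n$ is therefore solvable in our class of functions. Interior estimates on balls of radius $\jb{x}/4$ allow us to let $n\to\infty$, and they give $|\psi|\le CV$. Finally, let $h=0$ and let $\psi/V$ be bounded. For small $\nu>0$ the quotient $m/\Psi_\nu$ tends to zero at $0$ and at $\infty$, so $m=0$.
\end{proof}

Let $X$ be the space of measurable axial functions in $\R^N_+$ with
\[
\|\phi\|:=\|\phi/V\|_{L^\infty(\R^N_+)}<\infty .
\]
For $|h|\le C\omega$ in $\R^N_+$, let $Gh$ be the Newtonian potential of the extension of $h$ that is even in $x_N$. Since $0<\alpha<N-2$, we have $G(V^q)=V$. Thus
\[
K\phi:=G(qV^{q-1}\phi)
\]
defines an operator on $X$ with $\|K\|\le q$. For $\lambda>0$ we set
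\[
S_\lambda:=\{x\in\R^N_+\mid x_N\le\lambda\jb{x'}\}.
\]

\begin{lemma}\label{lem:R}
The operator $I-K$ has a bounded linear right inverse $\mathcal R:X\to X$. On bounded subsets of $X$ it is continuous for the topology of $L^2_{\rm loc}$. Furthermore, $\|G(V^q\mathbf 1_{S_\lambda})\|\to0$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
Given $e\in X$, extend it evenly in $x_N$, and let $\psi$ be the solution of $L\psi=qV^{q-1}e$ from Lemma \ref{lem:lin}. It is axial by uniqueness. It tends to zero at infinity, so $\psi=K(e+\psi)$. Hence $\mathcal Re:=e+\psi$ is a right inverse. The continuity follows from local compactness of the functions $\psi$ and from uniqueness.

For the last assertion, put $\rho=\jb{x}$ and rescale:
\[
\frac{G(V^q\mathbf 1_{S_\lambda})(x)}{V(x)}\le C\int_{\{|y_N|\le\lambda\jb{y'}\}}\Big|\frac x\rho-y\Big|^{2-N}\big(\rho^{-2}+|y|^2\big)^{-\frac{\alpha+2}2}dy .
\]
Either $|x/\rho|\ge\frac12$ or $\rho\le2$. Since $\alpha+2<N$, the integrands are locally uniformly integrable. They are also $O(|y|^{-N-\alpha})$ at infinity, uniformly in $x$. The claim follows.
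\end{proof}

\section{The boundary layer and the norm}\label{s3}

\subsection{A strict subsolution}
Given $k\ge1$ and a probability density $\varrho\in C_c^\infty((0,1))$, define
\begin{equation}\label{E}
\E(\xi):=\frac12\xi_N^2+\frac12\int\big(|\xi'|-(k+\tau)\xi_N\big)_+^2\varrho(\tau)\,d\tau .
\end{equation}
This function is convex and positively $2$-homogeneous. It is smooth outside the ray $\{\xi'=0,\ \xi_N\le0\}$, and it equals $\frac12\xi_N^2$ where $|\xi'|\le k\xi_N$.

\begin{proposition}\label{prop:layer}
For every sufficiently small $\eta>0$ there exist $\E$ as in \eqref{E}, a smooth axial epigraph $D\subset\{x_N>\jb{x'}\}$, and an axial function $U\in C^{1,1}_{\rm loc}(\overline D)$ with the following properties. The constants may depend on $\eta$.
\begin{itemize}
\item[(i)] $\partial_NU\ge0$ and $|D^2U|\le C\jb{x'}^{-\alpha-2}$. Almost everywhere in $\{\nabla U\ne0\}$,
\[
-\tr\big(D^2\E(\nabla U)D^2U\big)\le U_+^q-c\jb{x'}^{-\alpha-2}.
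\]
\item[(ii)] $D$ contains $\{x_N\ge C\jb{x'}\}$. In this set $U=W(|x'|)$, where
\[
(1-2\eta)V\le W\le(1-\eta/2)V .
\]
\item[(iii)] $-\frac12\le U\le-c\jb{x'}^{-\alpha}$ on $\partial D$.
\end{itemize}
\end{proposition}

\begin{proof}
In Steps 1--3 we write the points of $\R^N$ as $(x',z)$, and we put
\[
s=|x'|,\qquad r=\sqrt{s^2+z^2},\qquad d=\sqrt{1+s^2+z_-^2}.
\]
The constants in Steps 1 and 2 depend only on $N$ and $q$.

\emph{Step 1: a subsolution for the Laplacian that is nondecreasing in $z$.}
Define a radial function $h$ by $h(0)=0$ and
\[
h'(r)=\frac1{r^{N-1}\zeta(r)^2}\int_0^r\frac{t^{N-1}\zeta(t)^2}{\jb{t}}\,dt .
\]
It is a smooth function of $r^2$. At infinity $r^{N-1}\zeta^2\asymp r^{N-3-2\alpha}$, so \eqref{key} implies that $h'$ is bounded. This is the only place where the full strength of \eqref{key} is used. From
\[
h''+\Big(\frac{N-1}r+\frac{2\zeta'}\zeta\Big)h'=\frac1{\jb{r}}
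\]
we get $|h^{(j)}|\le C_j\jb{r}^{1-j}$. Since $L(\partial_zV)=0$, we have for $z\le0$
\[
L(h\,\partial_zV)=-\frac{\partial_zV}{\jb{r}}\le-c\,\frac{|z|}{\jb{r}}\,\omega,\qquad
L(z^2\omega)\le-2\omega+C\frac{|z|}{\jb{r}}\,\omega ,
\]
and $L(-V)=(q-1)V^q\le C\omega$. Choose $M_2$ large and then $M_1$ large. Then
\[
\varphi:=-V+M_1h\,\partial_zV+M_2z^2\omega
\]
satisfies $L\varphi\le-2\omega$ for $z\le0$, and $|D^j\varphi|\le C_j\jb{r}^{-\alpha-j}$. For small $\eta$ the function $v_0:=V+\eta\varphi$ is positive. By convexity of $t^q$,
\begin{equation}\label{v0}
-\Delta v_0\le v_0^q-2\eta\omega\quad\text{for }z\le0 .
\end{equation}

By \eqref{V1} and \eqref{V2}, for small $\eta$,
\begin{align*}
\partial_zv_0&\ge c\jb{r}^{-\alpha-1}&&\text{if }z\le-\lambda_0\jb{s},\\
\partial_z^2v_0&\le-c\,\omega&&\text{if }|z|\le\lambda_0\jb{s}.
\end{align*}
On $\{z=0\}$ we have $\partial_zv_0=-\eta M_1h\zeta/r\le0$. So $\partial_zv_0(s,\cdot)$ has a unique zero $z_0(s)$ in $(-\infty,0]$. It is a smooth function of $s^2$, and $|z_0|\le C\eta\jb{s}$. Put
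\[
v_1(s,z):=v_0\big(s,\min\{z,z_0(s)\}\big).
\]
This function is $C^{1,1}$, and it is smooth on each side of $\{z=z_0(s)\}$. For $z>z_0(s)$ we have $v_1=(1-\eta+O(\eta^2))V(s)$ and
\[
-\Delta v_1=-\Delta'v_0+\frac{|\nabla'\partial_zv_0|^2}{\partial_z^2v_0}\le-\Delta v_0+\partial_z^2v_0\le v_1^q-c\jb{s}^{-\alpha-2},
\]
where the derivatives of $v_0$ are taken at $(s,z_0(s))$. Together with \eqref{v0}, this gives for small $\eta$
\begin{equation}\label{v1}
-\Delta v_1\le v_1^q-2\eta d^{-\alpha-2}\quad\text{a.e. in }\R^N .
\end{equation}
Write $v_1=\Phi(y,z)$ with $y=s^2$. By construction,
\begin{equation}\label{Phi}
\begin{gathered}
|\partial_y^i\partial_z^j\Phi|\le Cd^{-\alpha-2i-j}\quad(i+j\le2),\qquad \partial_y\Phi\le-c\,d^{-\alpha-2},\\
\partial_z\Phi\ge0,\qquad \partial_z\Phi\ge c\,d^{-\alpha-1}\quad\text{if }z\le-\lambda_0\jb{s}.
\end{gathered}
\end{equation}

\emph{Step 2: flattening near the axis.}
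Fix a smooth nonincreasing function $\ell(z)$ that equals $1$ for $z\ge-1$ and $|z|$ for $z\le-2$. Let $t_0>0$ be small. If $t_1\in(0,t_0)$ is small enough, there is a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,t_1]$, $\chi=1$ on $[t_0,\infty)$ and $t\chi'(t)\le t_0$. Let $P'(t)=2t\chi(t)$, with $P(t)=t^2$ for $t\ge t_0$. Set
\[
\Sigma(s,z):=\ell^2P(s/\ell),\qquad v_2(s,z):=\Phi(\Sigma(s,z),z).
\]
Then $v_2=v_1$ for $s\ge t_0\ell$. For $s\le t_0\ell$ we have $d\asymp\ell$ and
\begin{gather*}
0\le\Sigma\le t_0^2\ell^2,\qquad \partial_s\Sigma=2s\chi(s/\ell),\qquad 0\le\Delta'\Sigma\le2(N-1)+2t_0,\\
|\partial_z\Sigma|\le Ct_0^2\ell,\qquad|\partial_z^2\Sigma|\le Ct_0^2 .
\end{gather*}
In this region we evaluate $\Phi$ and its derivatives at $(\Sigma,z)$. By \eqref{Phi}, up to errors $O(t_0^2d^{-\alpha-2})$,
\[
\Delta'v_2=\Phi_y\,\Delta'\Sigma,\qquad \partial_z^2v_2=\Phi_{zz},\qquad (\Delta v_1)(\sqrt\Sigma,z)=2(N-1)\Phi_y+\Phi_{zz}.
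\]
Now use $\Phi_y<0$ and \eqref{v1}, and take $t_0$ small compared with $\eta$. We obtain
\begin{equation}\label{v2}
-\partial_z^2v_2-\theta\Delta'v_2\le v_2^q-\eta d^{-\alpha-2}\quad
\begin{cases}
\text{for all }\theta\in[0,1]&\text{if }s\le t_0\ell,\\
\text{for }\theta=1&\text{if }s\ge t_0\ell.
\end{cases}
\end{equation}
Since $\partial_z\Sigma=0$ for $z\ge-1$, \eqref{Phi} also gives $\partial_zv_2\ge0$. Further, $\partial_sv_2\le0$, with equality for $s\le t_1\ell$, and
\begin{equation}\label{slope}
-\partial_sv_2>c\,t_0\,\partial_zv_2\quad\text{for }s\ge t_0\ell .
\end{equation}
For $z\ge0$ we have $v_2=W(s)$, where $W$ satisfies the bounds in (ii).

\emph{Step 3: a cutoff near the negative axis.}
Let $p(z):=v_2(0,z)$. For $z\le-2$ we have $p''(z)=V''(|z|)+O((\eta+t_0^2)|z|^{-\alpha-2})$. Hence there is $Z\ge2$ such that
\[
p\asymp|z|^{-\alpha},\qquad p'\asymp|z|^{-\alpha-1},\qquad p''\asymp|z|^{-\alpha-2}\qquad\text{for }z\le-Z .
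\]
In $\Gamma:=\{t_1z<-Z\jb{s}\}$ we have $v_2=p(z)$. Let $\psi_0$ be smooth and convex, with $\psi_0=0$ on $(-\infty,0]$ and $\psi_0(t)=t-\frac14$ for $t\ge\frac12$. For $\mu>0$ define
\[
\psi:=\psi_0\Big(\mu\log\frac{t_1|z|}{Z\jb{s}}\Big)\ \text{ in }\Gamma,\qquad\psi:=0\ \text{ elsewhere},\qquad v:=(1-\psi)v_2 .
\]
In $\Gamma$ we have $v_s=\mu\psi_0'\,p\,s\jb{s}^{-2}\ge0$ and
\begin{align*}
v_z&=(1-\psi)p'+\mu\psi_0'\,\frac p{|z|},\\
v_{zz}&=(1-\psi)p''+\mu\psi_0'\Big(\frac{2p'}{|z|}+\frac p{z^2}\Big)-\mu^2\psi_0''\,\frac p{z^2}.
\end{align*}
Fix $\mu$ so small that $v_{zz}\ge\frac12p''$ where $\psi\le\frac14$. Where $\psi\ge\frac14$ we have $\psi_0'=1$ and $\psi_0''=0$. Therefore, if $\nu\in(0,\frac12)$ is small compared with $\mu$,
\begin{equation}\label{v3}
v_z\ge c|z|^{-\alpha-1},\qquad v_{zz}\ge c|z|^{-\alpha-2}\qquad\text{in }\Gamma\cap\{\psi\le1+\nu\}.
\end{equation}
The set $D_0:=\{\psi<1+\nu\}$ has the form $\{z>-\Lambda\jb{s}\}$. In $D_0$ we have $d\asymp\jb{s}$ and $|D^jv|\le C\jb{s}^{-\alpha-j}$ for $j\le2$. We also have $v_z\ge0$ and $v_s\le C_1v_z$ there, for some constant $C_1$. On $\partial D_0$ we have $v=-\nu p$.

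\emph{Step 4: a shear.}
Let $m$ be a smooth even function with $m(0)=0$, $0\le m'\le1$ on $[0,\infty)$ and $m'=1$ on $[t_1,\infty)$. Put $k:=C_1+\Lambda+1$ and
\[
U(x):=v\big(s,\,x_N-k\,m(s)-2k\big),\qquad D:=\{x_N>k\,m(s)+2k-\Lambda\jb{s}\}.
\]
Since $s-1\le m(s)\le s$, we have $D\subset\{x_N>\jb{s}\}$. Properties (ii), (iii) and the first two assertions of (i) follow from Steps 2 and 3. Note that $U$ does not depend on $\varrho$. We prove the differential inequality when $\varrho$ is supported in a short interval $(0,\tau_0)$.

\emph{Case 1: $v_s\ge0$.} Then $\partial_sU=v_s-km'v_z$ lies between $-kv_z$ and $kv_z$. So $D^2\E(\nabla U)=e_N\otimes e_N$, and the trace equals $v_{zz}$. In $\Gamma$ we apply \eqref{v3}. Outside $\Gamma$ we have $s<t_0\ell$ by \eqref{slope}, and we apply \eqref{v2} with $\theta=0$.

\emph{Case 2: $v_s<0$.} Then $v=v_2$ and $m'=1$ near the point, and
\[
|\nabla'U|-k\,\partial_NU=-v_s>0 .
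\]
Let $Q_\tau(\xi):=\frac12(|\xi'|-(k+\tau)\xi_N)^2$. We have $\nabla Q_0(\nabla U)=(v_s\,x'/s,\ kv_s)$. Taking the divergence gives
\[
\tr\big(D^2Q_0(\nabla U)D^2U\big)=v_{ss}-kv_{sz}+\frac{N-2}sv_s+kv_{sz}=\Delta'v .
\]
On the cone $\{0\le k\xi_N<|\xi'|\}$ we have $|D^2Q_\tau-D^2Q_0|\le C\tau$. Consequently
\[
\tr\big(D^2\E(\nabla U)D^2U\big)=v_{zz}+\theta\Delta'v+O\big(\tau_0\jb{s}^{-\alpha-2}\big),\qquad\theta=\int_{\{\tau v_z<-v_s\}}\varrho(\tau)\,d\tau .
\]
If $\tau_0$ is small, \eqref{slope} shows that $\theta=1$ for $s\ge t_0\ell$. The inequality in (i) now follows from \eqref{v2}, after decreasing $\tau_0$ once more.
\end{proof}

\subsection{The norm}
We compress the layer in the vertical direction and join the resulting integrand to the Euclidean one. Put $\E_\eps(\xi):=\E(\xi',\eps\xi_N)$.

\begin{lemma}\label{lem:norm}
Let $\E$ be as in \eqref{E} and let $\sigma\in(0,1)$. For every sufficiently small $\eps>0$ there is an axial Minkowski norm $H$ with the following properties.
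\begin{itemize}
\item[(a)] $\nabla\HH(\xi)=\xi$ if $\xi_N\le-\sigma|\xi'|$.
\item[(b)] For each $\xi\ne0$ there are a symmetric matrix $0\le M\le I$ of order $N-1$ and a number $\theta\in[0,1]$ such that
\[
|D^2\HH(\xi)-\diag(M,\theta)|\le\sigma .
\]
Here $M=I$ if $\sigma\xi_N\le|\xi'|$, and $\theta=0$ if $\xi_N\ge0$.
\item[(c)] $|D^2\HH(\xi)-D^2\E_\eps(\xi)|\le\eps^3$ if $\xi\ne0$ and $\xi_N\ge0$. In particular, $H(e_N)\le2\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $a=|\xi'|$. The symbol $O(\eps)$ refers to the $C^2$ norm near the unit sphere, and its constant may depend on $k$ and $\sigma$.

For small $\eps$, the positive part in the formula for $\E_\eps$ can be dropped on $\{|\xi_N|\le2a/\sigma\}$. Hence $\E_\eps=\frac12a^2+O(\eps)$ there. For $\xi_N\ge0$, the Hessian of $\frac12(a-(k+\tau)\eps\xi_N)_+^2$ with respect to $\xi'$ lies between $0$ and $I$. So for $\xi_N\ge0$ the matrix $D^2\E_\eps$ is within $C\eps$ of some $\diag(M,0)$ with $0\le M\le I$.

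The function $\E_\eps+\frac12(\xi_N+\eps a)_-^2$ equals $\frac12|\xi|^2+O(\eps)$ on $\{-a<\xi_N<-\eps a\}$. Take a smooth axial $0$-homogeneous cutoff $\chi_0$ that equals $1$ for $\xi_N\ge-\sigma a/4$ and $0$ for $\xi_N\le-\sigma a/2$. Define
\[
\HH_0:=\chi_0\Big(\E_\eps+\frac12(\xi_N+\eps a)_-^2\Big)+(1-\chi_0)\frac{|\xi|^2}2 .
\]
This function is $C^{1,1}$. It equals $\E_\eps$ on $\{\xi_N>-\eps a\}$, and $|D^2\HH_0-I|\le C\eps$ on $\{\xi_N<-\eps a\}$. Hence it is convex. It satisfies (a) and (b), with error $C\eps$, on strictly larger cones than those stated. It is smooth in a neighborhood of the closed upper hemisphere.

Finally let
\[
\HH(\xi):=(1-t)\int_{SO(N)}\HH_0(O\xi)\,\pi(O)\,dO+\frac t2|\xi|^2 ,
\]
where $t>0$ and $\pi$ is a smooth probability density that is invariant under conjugation by $O(N)$. Then $\sqrt{2\HH}$ is an axial Minkowski norm. Averaging preserves $|\xi|^2$, and the sets of matrices allowed in (b) are convex. So (a)--(c) hold if $t$ is small and $\pi$ is supported close to the identity. The last assertion of (c) follows from $H(e_N)^2=\partial_N^2\HH(e_N)\le\eps^2+\eps^3$.
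\end{proof}

\section{Existence of non-monotone solutions}\label{s4}

We prove Theorems \ref{th:exist} and \ref{th:sing} together. Put $\iota=0$ for the first and $\iota=1$ for the second. If $\iota=0$, the value of $\gamma$ is irrelevant and we take $\gamma=1$. We look for $u=\iota+w$, where
\begin{equation}\label{eqw}
-\Delta_Hw+\beta(w)=w_+^q,\qquad \beta(t):=-\iota\big((1+t)^{-\gamma}-1\big)_+ .
\end{equation}
The function $\beta$ is nondecreasing and nonpositive on $(-1,\infty)$, and it vanishes on $[0,\infty)$.

Let $B$ be the increasing function determined by
\[
\tfrac12(B')^2=\int_B^1(t^{-\gamma}-1)\,dt,\qquad B(0)=0 .
\]
It solves $-B''=B^{-\gamma}-1$ in $(0,\infty)$ and tends to $1$ exponentially fast. Thus
\[
b(x):=\iota\big(B(x_N/H(e_N))-1\big)\le0
\]
solves $-\Delta_Hb+\beta(b)=0$.

\subsection{Choice of the parameters}
We choose small positive numbers
\[
\eta,\quad\lambda,\quad\delta,\quad\kappa,\quad\sigma,\quad\eps
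\]
in this order, each small in terms of the previous ones. The conditions on $\eta$ involve only $N$ and $q$. We take $\E$, $D$, $U$ from Proposition \ref{prop:layer} and $H$ from Lemma \ref{lem:norm}. For $T\ge0$ let
\[
U_\eps(x):=U(x',x_N/\eps-T),\qquad D_\eps:=\{x\mid(x',x_N/\eps-T)\in D\}.
\]
On $\partial D_\eps$ we have $x_N/H(e_N)\ge\frac12(T+\jb{x'})$. By Proposition \ref{prop:layer}(iii), we can therefore fix $T$, independently of $\sigma$ and $\eps$, such that
\begin{equation}\label{bU}
U_\eps<b\quad\text{on }\partial D_\eps .
\end{equation}
Since $|D^2U_\eps|\le C\eps^{-2}\jb{x'}^{-\alpha-2}$, Proposition \ref{prop:layer}(i) and Lemma \ref{lem:norm}(c) give, for small $\eps$,
\begin{equation}\label{Ueps}
-\Delta_HU_\eps+\beta(U_\eps)\le(U_\eps)_+^q\quad\text{in }D_\eps .
\end{equation}
For small $\eps$, the set $\R^N_+\setminus S_{\kappa/4}$ lies in $D_\eps$, and $U_\eps=W(|x'|)$ there. We take $\delta$ and $\kappa$ so small that
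\begin{equation}\label{below}
U_\eps\le W(|x'|)<(1-\delta)V(x)\quad\text{in }S_\kappa\cap D_\eps .
\end{equation}

Define $v_*:=(U_\eps)_+$ in $S_\kappa\cap D_\eps$, $v_*:=0$ in $S_\kappa\setminus D_\eps$, and $v_*:=(1-\delta)V$ outside $S_\kappa$. Let
\[
\mathcal K:=\Big\{(\phi,v)\in X\times X\ \Big|\ \|\phi\|\le\frac\delta{4q},\quad v_*\le v\le(1+\delta)V\Big\}.
\]
This set is convex and contains $(0,V)$. With each $(\phi,v)\in\mathcal K$ we associate the equation
\begin{equation}\label{aux}
-\Delta_Hw+\beta(w)=g:=
\begin{cases}
v^q&\text{in }S_{2\lambda},\\
(V+\phi)^q&\text{in }\R^N_+\setminus S_{2\lambda}.
\end{cases}
\end{equation}

\subsection{Barriers}
Put $\vartheta:=\big(4q(1+\|\mathcal R\|)\big)^{-1}$.

\begin{proposition}\label{prop:bar}
The parameters can be chosen so that, for every $(\phi,v)\in\mathcal K$, equation \eqref{aux} has an axial subsolution $\underline w$ and an axial supersolution $\overline w$ in $\R^N_+$ with the following properties.
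\begin{itemize}
\item[(i)] $b\le\underline w\le\overline w\le(1+\delta)V$ and $\underline w_+\ge v_*$. Moreover, $\underline w=b$ for $x_N\le\eps$.
\item[(ii)] Outside $S_{2\lambda}$, both $\underline w$ and $\overline w$ differ from $V+K\phi$ by at most $\vartheta\delta V$.
\item[(iii)] $\underline w$ depends only on $\phi$. The map $\phi\mapsto\underline w$ is continuous from $L^2_{\rm loc}$ to $H^1_{\rm loc}(\R^N_+)$ and has bounded range.
\end{itemize}
\end{proposition}

\begin{proof}
All estimates below are uniform over $\mathcal K$.

\emph{Step 1: two solutions of Poisson's equation.}
Let $Y:=c_0x_N\jb{x}^{-\alpha-1}$, where $c_0>0$ is so small that $Y\le V$ and $|\Delta Y|\le\frac12V^q$. Define
\[
g^\pm:=\begin{cases}(1\pm2q\delta)V^q&\text{in }S_{2\lambda},\\ (V+\phi)^q\pm\lambda\delta V^q&\text{elsewhere},\end{cases}
\qquad w^\pm:=Gg^\pm\mp\lambda\delta Y .
\]
We have $g^+\ge g+\lambda\delta V^q$ everywhere and $g^-\le g-\lambda\delta V^q$ outside $S_\kappa$. Hence
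\begin{equation}\label{lap}
-\Delta w^+\ge g\ \text{ in }\R^N_+,\qquad -\Delta w^-\le g-\tfrac12\lambda\delta V^q\ \text{ in }\R^N_+\setminus S_\kappa .
\end{equation}
Also $w^+-w^-\ge2\lambda\delta(V-Y)\ge0$. Taylor's formula gives
\begin{equation}\label{close}
\|w^\pm-V-K\phi\|\le C\delta\big(\delta+\lambda+\|G(V^q\mathbf 1_{S_{2\lambda}})\|\big)\le\vartheta\delta
\end{equation}
for small $\lambda<\lambda_0$ and small $\delta$, by Lemma \ref{lem:R}. Since $\|K\phi\|\le\delta/4$, it follows that $\|w^\pm-V\|\le\delta$.

The functions $Gg^\pm-(1\pm2q\delta)V$ are $O(\delta V)$, and their Laplacians are $O(\delta\omega)$. They are even in $x_N$ and harmonic in $\{|x_N|<2\lambda\jb{x'}\}$. Interior estimates therefore give
\begin{equation}\label{der}
\begin{aligned}
|\nabla(w^\pm-V)|&\le C\delta\jb{x}^{-\alpha-1}&&\text{in }\R^N_+,\\
|D^2(w^\pm-V)|&\le C_\lambda\delta\,\omega&&\text{in }S_\lambda .
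\end{aligned}
\end{equation}
Take $\delta$ small in terms of $\lambda$. Then, by \eqref{V1} and \eqref{V2},
\begin{equation}\label{signs}
\partial_N^2w^\pm<0\ \text{ in }S_\lambda,\qquad \partial_Nw^\pm\le-c\lambda\jb{x}^{-\alpha-1}\ \text{ outside }S_\lambda .
\end{equation}
On the boundary, $\partial_Nw^\pm=\mp c_0\lambda\delta\jb{x'}^{-\alpha-1}$. Hence, for $\kappa$ small compared with $\lambda\delta$,
\begin{equation}\label{signs2}
\partial_Nw^+\le-c\lambda\delta\jb{x}^{-\alpha-1}\ \text{ in }\R^N_+,\qquad\partial_Nw^->0\ \text{ in }S_\kappa .
\end{equation}

\emph{Step 2: the supersolution.}
For small $\sigma$, \eqref{signs2} shows that $\nabla w^+$ stays in the cone of Lemma \ref{lem:norm}(a). So $\Delta_Hw^+=\Delta w^+$. Since $w^+>0$, the function $\overline w:=w^+$ is a supersolution by \eqref{lap}.

\emph{Step 3: bending $w^-$ near the boundary.}
Let $\chi_1$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put
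\[
\tilde w:=w^--3\eta V\chi_1\Big(\frac{x_N}{\kappa\jb{x'}}\Big)>0 .
\]
We claim that $-\Delta_H\tilde w\le g$ outside $S_{\kappa/2}$. Since $\tilde w\in W^{2,2}_{\rm loc}$ and $g\ge0$, it suffices to check this a.e.\ in $\{\nabla\tilde w\ne0\}$. Outside $S_\lambda$ it follows from \eqref{lap}, \eqref{signs} and Lemma \ref{lem:norm}(a).

The $x'$-derivatives of order $j\le2$ of the cutoff are bounded by $C\jb{x'}^{-j}$, with $C$ independent of $\kappa$. So if $\delta$ is small in terms of $\eta$ and $\lambda$, \eqref{der} gives
\begin{equation}\label{hor}
\jb{x}^{-1}|\nabla'(\tilde w-V)|+|D'^2(\tilde w-V)|\le C_0\eta\,\omega\quad\text{in }S_\lambda,
\end{equation}
with $C_0=C_0(N,q)$. The full derivatives satisfy $\jb{x}^{-1}|\nabla\tilde w|+|D^2\tilde w|\le C_\kappa\omega$ there.

Apply Lemma \ref{lem:norm}(b) with $\xi=\nabla\tilde w$, and let $\eta$ be small in terms of $C_0$ and \eqref{V2}. If $|x'|\le s_0$, then $D'^2\tilde w\le0$. If $|x'|\ge s_0$, then $|\nabla'\tilde w|\ge c\jb{x}^{-\alpha-1}\ge\sigma\partial_N\tilde w$ for small $\sigma$, so $M=I$. In both cases $-\tr(MD'^2\tilde w)\le-\Delta'\tilde w$. Therefore
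\begin{equation}\label{est}
-\Delta_H\tilde w\le-\Delta'\tilde w-\theta\,\partial_N^2\tilde w+C_\kappa\sigma\omega\quad\text{in }S_\lambda .
\end{equation}

In $S_\lambda\setminus S_\kappa$ we have $\tilde w=w^-$ and $\partial_N^2w^-<0$. The right-hand side of \eqref{est} is then at most $-\Delta w^-+C_\kappa\sigma\omega$. For small $\sigma$ this is at most $g$, by \eqref{lap}.

In $S_\kappa\setminus S_{\kappa/2}$ we have $\partial_N\tilde w\ge\partial_Nw^->0$, so $\theta=0$. By \eqref{V2},
\[
-\Delta'V=V^q+\partial_N^2V\le V^q-c\,\omega .
\]
Hence \eqref{hor} and \eqref{est} give, for small $\eta$ and $\sigma$,
\[
-\Delta_H\tilde w\le V^q-\tfrac c2\omega\le(1-2\eta)^qV^q\le W(|x'|)^q\le g .
\]
This proves the claim.

\emph{Step 4: the subsolution.}
Define
\[
\underline w:=\begin{cases}
b&\text{in }\R^N_+\setminus D_\eps,\\
\max\{b,U_\eps\}&\text{in }D_\eps\cap S_{\kappa/2},\\
\max\{U_\eps,\tilde w\}&\text{in }S_\kappa\setminus S_{\kappa/2},\\
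\tilde w&\text{in }\R^N_+\setminus S_\kappa .
\end{cases}
\]
The function $b$ is a subsolution of \eqref{aux} because $g\ge0$. So is $U_\eps$ in $D_\eps\cap S_\kappa$, by \eqref{Ueps} and $v\ge v_*$. So is $\tilde w$ outside $S_{\kappa/2}$, by Step 3.

On the three interfaces we have strict inequalities. On $\partial D_\eps$ we have $U_\eps<b$ by \eqref{bU}. On $\{x_N=\frac\kappa2\jb{x'}\}$ we have
\[
b<\tilde w\le(1+\delta-3\eta)V<(1-2\eta)V\le U_\eps .
\]
On $\{x_N=\kappa\jb{x'}\}$ we have $U_\eps<(1-\delta)V\le\tilde w$ by \eqref{below}. Thus $\underline w$ is locally the maximum of at most two subsolutions, and so it is a subsolution.

Property (i) follows from \eqref{below} and
\[
(1-\delta)V\le w^-\le w^+\le(1+\delta)V .
\]
Property (ii) is \eqref{close}. For (iii), note that the functions $w^-$ are bounded in $C^1_{\rm loc}$ and depend continuously on $\phi$ in that space.
\end{proof}

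\subsection{The fixed point argument}

\begin{proof}[Proof of Theorems \ref{th:exist} and \ref{th:sing}]
For $n>1/\eps$ let $\Omega_n:=\{|x'|<n,\ 1/n<x_N<n\}$. Given $(\phi,v)\in\mathcal K$, we solve \eqref{aux} in $\Omega_n$ with boundary values $\underline w$. To do so, we first replace $\beta$ by the constant $\beta(\inf_{\Omega_n}b)$ to the left of $\inf_{\Omega_n}b>-1$, and we use Section \ref{s21}. By comparison, the solution $w$ satisfies
\[
b\le\underline w\le w\le\overline w ,
\]
so the modification of $\beta$ has no effect. By uniqueness $w$ is axial. Extend $w$ by $\underline w$ to the rest of $\R^N_+$, and define
\[
\mathcal T(\phi,v):=\Big(\mathcal R\big[(w-V-K\phi)\mathbf 1_{\R^N_+\setminus S_{2\lambda}}\big],\ w_+\Big).
\]
By Proposition \ref{prop:bar}(ii), the first component has norm at most $\|\mathcal R\|\vartheta\delta\le\delta/(4q)$. By Proposition \ref{prop:bar}(i), the second lies between $v_*$ and $(1+\delta)V$. So $\mathcal T$ maps $\mathcal K$ into itself.

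The set $\mathcal K$ is a closed convex subset of $L^2(\R^N_+,e^{-|x|}dx)^2$, and on $\mathcal K$ this topology agrees with that of $L^2_{\rm loc}$. The map $\mathcal T$ is continuous, by Proposition \ref{prop:bar}(iii), Section \ref{s21} and Lemma \ref{lem:R}. Its range is relatively compact, because the functions $w$ and $K\phi$ are bounded in $H^1_{\rm loc}(\R^N_+)$. Schauder's theorem gives a fixed point $(\phi,v)$.

At the fixed point we have $v=w_+$. Applying $I-K$ to the first component gives $\phi-K\phi=w-V-K\phi$ outside $S_{2\lambda}$, that is, $V+\phi=w$ there. Hence $g=w_+^q$ everywhere. We have found a solution $w_n$ of \eqref{eqw} in $\Omega_n$ with
\begin{equation}\label{final}
b\le w_n\le(1+\delta)V,\qquad w_n\ge(1-\delta)V\ \text{ outside }S_\kappa .
\end{equation}

We next bound $u_n:=\iota+w_n$ near the boundary. Let $\nu:=\min\{\frac12,\frac2{1+\gamma}\}$. If $C_*$ is large, the function $\psi:=C_*x_N^\nu$ satisfies $\psi\ge3$ on $\{x_N=\eps\}$ and
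\[
-\Delta_H\psi=H(e_N)^2C_*\nu(1-\nu)x_N^{\nu-2}\ge\psi^{-\gamma}+2^q\quad\text{for }0<x_N<\eps .
\]
Comparison in one variable gives $\iota+b\le\psi$ for $x_N<\eps$. Hence $u_n\le\psi$ on the boundary of $\Omega_n\cap\{x_N<\eps\}$. In this set we have $-\Delta_Hu_n\le\psi^{-\gamma}+2^q$ wherever $u_n>\psi$. Testing with $(u_n-\psi)_+$ shows that $u_n\le C_*x_N^\nu$ there, with $C_*$ independent of $n$.

By \eqref{final} and the interior estimates, a subsequence of $w_n$ converges in $C^1_{\rm loc}(\R^N_+)$ to a solution $w$ of \eqref{eqw}, which again satisfies \eqref{final}. The function $u:=\iota+w$ is nonnegative and tends to zero uniformly as $x_N\to0^+$.

If $\iota=0$, then $u>0$ by the strong maximum principle, and \eqref{final} gives the bounds in Theorem \ref{th:exist}.

If $\iota=1$, then $u\ge1+b>0$, and $u$ solves \eqref{main} with $f$ as in \eqref{fsing}. By \eqref{final}, $u\to1$ uniformly as $x_N\to\infty$, while $u(0,1)>1$. So $u$ is not monotone in $x_N$. Also $\limsup_{|x'|\to\infty}u(x',1)\le1<u(0,1)$, so $u$ depends on $x'$.
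\end{proof}

\section{Nonexistence}\label{s5}

\begin{proof}[Proof of Theorem \ref{th:non}]
Suppose that $u$ is a bounded solution of \eqref{LE}. By Section \ref{s21}, $u\in C^1(\overline{\R^N_+})\cap W^{2,2}_{\rm loc}(\R^N_+)$, its gradient is bounded, and $\partial_Nu>0$ on the boundary. The vector field
\[
J:=\partial_Nu\,\nabla\HH(\nabla u)-\Big(\HH(\nabla u)-\frac{u^{q+1}}{q+1}\Big)e_N
\]
is divergence free, and $J_N=\frac12H(e_N)^2(\partial_Nu)^2$ on the boundary. Write $B_R^+=B_R\cap\R^N_+$ and $B_R'=B_R\cap\partial\R^N_+$. Let $\varphi_R$ be a cutoff that equals $1$ in $B_R$, is supported in $B_{2R}$, and satisfies $|\nabla\varphi_R|\le C/R$. Integrating $\dv(\varphi_RJ)$ gives
\begin{equation}\label{poh}
P(R):=\int_{B_R'}(\partial_Nu)^2\,dx'\le\frac CR\int_{B^+_{2R}\setminus B^+_R}\big(|\nabla u|^2+u^{q+1}\big).
\end{equation}
The function $P$ is positive and nondecreasing. So we reach a contradiction once we show that the right-hand side tends to zero along a sequence $R\to\infty$.

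\emph{Proof of} (i). For $R\ge1$ set
\begin{align*}
E(R)&:=\frac1R\int_{B_R^+}\big(|\nabla u|^2+u^{q+1}\big),&M(R)&:=\frac1R\int_{B_R^+}u^q,\\
I(R)&:=\frac1R\int_{B_R'}\partial_Nu\,dx',&F(R)&:=\frac1{R^2}\int_{B_R^+}|\nabla u| .
\end{align*}
Integrate the equation against $\varphi_R$, and against $\min\{u,t\}\varphi_R$ with $t>0$. This gives
\begin{equation}\label{tests}
\begin{gathered}
M(R)\le C\big(I(2R)+F(2R)\big),\\
\frac1R\int_{B_R^+\cap\{u<t\}}|\nabla u|^2\le Ct\big(M(2R)+F(2R)\big).
\end{gathered}
\end{equation}
Taking $t>\sup u$, we obtain
\begin{equation}\label{EIF}
E(R)\le C\big(I(4R)+F(4R)\big).
\end{equation}
Since $N\le3$, the Cauchy--Schwarz inequality and \eqref{poh} give
\[
I(R)\le CP(R)^{1/2}\le CE(2R)^{1/2},\qquad F(R)\le CE(R)^{1/2}.
\]
Hence $E(R)\le CE(8R)^{1/2}$. As $E$ grows at most polynomially, iterating this inequality shows that $E$ is bounded. Then $P$, $I$, $F$ and $M$ are bounded as well.

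In particular $\partial_Nu\in L^2(\partial\R^N_+)$. Splitting off a large fixed ball and applying the Cauchy--Schwarz inequality to the rest, we get $I(R)\to0$. Next, $|B_R^+\cap\{u\ge t\}|\le CRt^{-q}$. We estimate the integral in $F$ separately on $\{u<t\}$ and on $\{u\ge t\}$, using \eqref{tests}. This gives
\[
F(R)\le C\sqrt t+Ct^{-q/2}R^{-1}.
\]
Since $t$ is arbitrary, $F(R)\to0$. By \eqref{EIF} we conclude that $E(R)\to0$, as required.

\emph{Proof of} (ii). The functions $u_R(x):=R^\alpha u(Rx)$ solve \eqref{LE}. By \eqref{decay} and the gradient estimates, they are relatively compact in $C^1_{\rm loc}(\overline{\R^N_+}\setminus\{0\})$. Inequality \eqref{poh} reads
\[
P(R)\le CR^{N-3-2\alpha}\int_{B_2^+\setminus B_1^+}\big(|\nabla u_R|^2+u_R^{q+1}\big).
\]
If $q<\frac{N+1}{N-3}$, the exponent of $R$ is negative and we are done.

If $q=\frac{N+1}{N-3}$, the exponent is zero and $P$ is bounded. Let $u_\infty\ge0$ be the limit of $u_R$ along a sequence $R\to\infty$. Then
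\[
\int_{B_2'\setminus B_1'}(\partial_Nu_\infty)^2\,dx'=\lim\big(P(2R)-P(R)\big)=0 .
\]
The strong maximum principle and Hopf's lemma force $u_\infty\equiv0$. So the right-hand side of \eqref{poh} tends to zero along the sequence, and the proof is complete.
\end{proof}

\end{document}
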